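# Compression, energy barriers and subexponential global optimization of Lennard-Jones clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doye found numerically that compression simplifies the potential energy surfaces of 13- and 38-atom Lennard-Jones clusters, although at other sizes it can hide the global minimum. Here we analyse these surfaces rigorously for every size $N$ and every strength of compression, without assuming any morphology. Firstly, leaving aside minima with overlapping or far outlying atoms, we show that a minimum lying $\Delta E$ above the global minimum has an escape barrier of at most $C\min\{N^{2/3},(N/\Delta E)^2\}$ in reduced units, and we bound the number of funnels of given depth. Secondly, a compression of reduced strength $p$ limits the barrier of a minimum of asphericity $s$ to $C/(ps^2)^2$, whatever the size of the cluster. Thirdly, we give a deterministic algorithm that finds and certifies the lowest energy to within $\delta$ in $\exp[CN^{2/3}\ln^6(2N/\delta)]$ operations, with or without compression. The constants are large, so the results concern scaling with size.

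## I. INTRODUCTION

To predict the structure of a cluster one must find the lowest point on a potential energy surface (PES) whose minima are thought to multiply exponentially with the number of atoms $N$ [1]. For Lennard-Jones (LJ) clusters, heuristics such as basin-hopping [2] are very successful. However, they slow down sharply when the PES has competing funnels [3], and they cannot certify their answer. One would therefore like to know how deep and how numerous the wrong funnels can be, and how much work suffices to rule them out.

Locatelli and Schoen showed that several difficult sizes become much easier if the energy is modified to favour compact structures [4]. Doye explained this by mapping the PES under a harmonic compression [5]. For 13 atoms the number of minima fell from 1467 to 10, and the pathways became more staircase-like. For 38 atoms the less compact icosahedral funnel almost disappeared, and two-phase basin-hopping became 40 times faster. By contrast, the double funnel survived for 75 atoms, and for 34 atoms compression favoured the wrong structure. Later transformations have used anisotropic compression [6] and extra spatial dimensions [7]. The evidence for all of them is numerical and specific to the sizes studied.

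Much less has been proved. LJ global minima have been certified only up to $N=7$ [8,9]. They are not even known to be compact, the best diameter bounds being of the form $N-\Theta(\sqrt N)$ [8,10]. More general cluster problems are NP-hard [11], and related complexity questions have been raised for trapped ions [12]. For LJ clusters we know of no subextensive bound on the barriers, and no algorithm with a subexponential guarantee.

The closest ideas come from spin systems and graphs. Biroli and Monasson argued from the balance of bulk and surface energies that states which are stable against large rearrangements must approach the ground-state energy density, and they suggested an extension to particles [13]. For Ising models, relaxation times are controlled by the cutwidth of the interaction graph [14]. Small separators also lead to subexponential dynamic programming [15,16]. These arguments do not apply directly to clusters, because there is no underlying graph, the number of atoms is conserved, the energy diverges on contact, and every pair interacts.

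In this paper we overcome these obstacles. We obtain bounds, valid at all sizes, for the staircase profile and the suppression of non-compact funnels observed in Ref. 5. We then give an algorithm whose success does not depend on the global minimum being compact.

## II. METHODS

We use the compressed Lennard-Jones (CLJ) energy of Ref. 5,

$$E_{\rm CLJ}=4\epsilon\sum_{i<j}\left[\left(\frac{\sigma}{r_{ij}}\right)^{12}-\left(\frac{\sigma}{r_{ij}}\right)^{6}\right]+\mu\sum_i\frac{|{\bf r}_i-{\bf r}_{\rm c.o.m.}|^2}{\sigma^2},\tag{1}$$

with $N\ge2$ and $\mu\ge0$. Put $P=\mu N^{2/3}/4\epsilon$, $p=\min(P,1)$ and $a=\max(P,1)^{-1/14}$. We measure lengths in units of $a\sigma$ and energies in units of $4\epsilon a^{-12}$. For $P\le1$ these are simply $\sigma$ and $4\epsilon$. A configuration $X$, which is a set of $N$ points, then has energy

$$E(X)=\sum_{i<j}\phi(r_{ij})+\kappa Q(X),\qquad \phi(r)=r^{-12}-a^6r^{-6},\qquad \kappa=pN^{-2/3},\tag{2}$$

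where $Q$ is the sum of the squared distances from the centre of mass. Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, $\mu$ or the configuration.

For any finite set $Z$, let $H(Z)$ be its pair energy plus the trap energy $\kappa\sum_{z\in Z}|z|^2$. For $N$ atoms $E\le H$, with equality if the centre of mass is at the origin. It therefore suffices to bound $H$ along paths that start from centred configurations.

We write $\Delta E=E(X)-E_{\min}$. The escape barrier $b(X)$ is the infimum of $\max E-E(X)$ over continuous paths from $X$ to any configuration of lower energy. The downhill barrier $b(X,Y)$ is the infimum of $\max E-\max\{E(X),E(Y)\}$ over paths from $X$ to $Y$.

We first consider moving one atom. Call a set $d$-separated, where $d\le1$, if its points are at least $d$ apart. A ball of radius $r$ contains at most $(1+2r/d)^3$ points of such a set $Z$. Summing over shells gives, for any point $x$,

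$$\sum_{z\in Z,\ |z-x|\ge r}|z-x|^{-k}\le Cd^{-3}r^{3-k}\qquad(r\ge d/3,\ \ 4\le k\le13).\tag{3}$$

*If $x_0$ and $x_1$ are at least $d$ from $Z$, an atom can be moved between them along a path on which*

$$H\le\max\{H(Z\cup\{x_0\}),H(Z\cup\{x_1\})\}+Cd^{-12}.\tag{4}$$

To see this, follow the straight segment, but detour over the surfaces of the disjoint balls of radius $d/3$ about the points of $Z$. The part of each sphere with $|x|\le\max(|x_0|,|x_1|)$ is a connected cap that contains the entry and exit points. Hence the trap energy need never exceed its larger end value, and Eq. (3) bounds the pair energy.

We also need somewhere to put displaced atoms. Given at most $2N$ points, there are $N$ *spare sites* within $CN^{1/3}$ of the origin that are at least 1 from those points and from each other. This is because each given point excludes at most one site of $2\mathbb Z^3$. The trap energy of a spare site is at most $C$.

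Call a centred configuration *regular* if it is $d_0$-separated and every atom has $\kappa|x|^2\le K$. *The constants $d_0\le1$ and $K\ge1$ can be chosen so that every other centred configuration satisfies*

$$b(X)\le Cd^{-12},\qquad d=\min\{1,\min r_{ij}\}.\tag{5}$$

The argument is the one used for minimum-distance bounds [17]. An atom of the closest pair contributes at least $d^{-12}-Cd^{-6}$ to $H$, whereas at a spare site it would contribute at most $Cd^{-3}$. For small enough $d_0$, moving it lowers $H$ whenever $d<d_0$. If $d\ge d_0$, the pair energy of each atom is bounded, so for large enough $K$ it pays to move any atom with $\kappa|x|^2>K$. In both cases Eq. (4) gives Eq. (5).

When $P\le1$, any gap wider than $2^{1/6}$ along a coordinate axis can be narrowed, which lowers both the pair energy and $Q$. When $P>1$, the trap confines the atoms and $\kappa=N^{-2/3}$. It follows that a global minimum exists, that it is regular, and that all regular minima lie within $CN$ of the origin.

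Next, we need to divide a cluster of unknown shape, for which we use a standard separator construction [16]. *Given $n>30$ points, there are concentric axis-parallel cubes $B_t$ of half-side $t\in[\rho,2\rho]$, with $\rho>0$, each containing between $n/30$ and $9n/10$ of the points.* Indeed, let $B_\rho$ be a smallest closed cube containing at least $n/30$ points. Then $B_{2\rho}$ is covered by 27 cubes of half-side $2\rho/3$, each containing fewer than $n/30$.

Suppose that $n$ objects are split repeatedly, that each part has at most $29/30$ of the objects of its parent, and that splitting $k$ objects costs $k^{2/3}$. If only parts with more than $m$ objects are split, then

$$\text{cost along one line of descent}\le Cn^{2/3},\qquad\text{total cost}\le Cnm^{-1/3}.\tag{6}$$

The first sum is geometric. For the second, charge $k^{-1/3}$ to each object involved in a split. The charges on any one object are bounded by a geometric series with sum $Cm^{-1/3}$.

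We can now construct collective pathways. Put $d_1=d_0/2$, and call a configuration *admissible* if it is $d_1$-separated and every atom has $\kappa|x|^2\le2K$. *Let $X$ and $Y$ be admissible and differ in the positions of $n\ge1$ atoms. Then they are joined by a path on which*

$$H\le\max\{H(X),H(Y)\}+Cn^{2/3}.\tag{7}$$

*If $\Delta=H(X)-H(Y)>0$, there is also a path from $X$ to a configuration of lower $H$ on which*

$$H\le H(X)+C(n/\Delta)^2.\tag{8}$$

To prove these bounds, let $U$ consist of the $2n$ sites that belong to just one of $X$ and $Y$. Call $V\subseteq U$ balanced, of order $k$, if it has $k$ sites from each. Emptying the $X$ sites of $V$ and filling its $Y$ sites turns $X$ into an $N$-atom hybrid $Z_V$. A hybrid may contain clashes, meaning pairs closer than $d_1/2$. Each clash involves one $X$ site and one $Y$ site, and no site belongs to two clashes.

Let $\hat\phi$ equal $\phi$ for $r\ge d_1/2$ and a constant $M$ otherwise. Let $\hat H$ be the corresponding energy, and put $F(V)=\hat H(Z_V)-H(X)$. Then $F(\emptyset)=0$ and $F(U)=H(Y)-H(X)$. As the interactions are pairwise, disjoint sets satisfy

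$$|F(V_1\cup V_2)-F(V_1)-F(V_2)|\le w(V_1,V_2)\equiv\sum_{x\in V_1,\,y\in V_2}|\hat\phi(|x-y|)|.\tag{9}$$

The function $F$ controls the energy of a real path. Give each $Y$ site of $U$ its own spare site, chosen relative to $X\cup Y$. Repair $Z_V$ by moving the $Y$ atom of every clash to its spare site. Each such move removes a term $M$, and by Eq. (3) it changes the other terms by an amount bounded independently of $M$. Fixing $M$ large enough, the repaired configuration has $H\le H(X)+F(V)$.

Now add one $X$ site $x$ and one $Y$ site $y$ to $V$. The new repaired configuration is reached from the old one in at most three moves. The atom at $x$ goes to the spare site of $y$, and then at most two atoms leave spare sites for $Y$ sites that are free of clashes. All these configurations are $d_1/2$-separated, and each move changes $H$ by at most $C$. By Eq. (4), $H\le H(X)+F(V)+C$ throughout.

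It remains to choose the sequence of additions. Consider any $j$ sites of $U$, with $j$ larger than a suitable constant. Their density is bounded, so their separating cubes have $\rho\ge cj^{1/3}$. A pair at distance $r$ is separated by $B_t$ for at most a fraction $r/\rho$ of the values of $t$. By Eq. (3), the sum of $r|\hat\phi(r)|$ over the partners of any site is at most $C$. Some cube therefore splits the sites with $w\le Cj/\rho\le Cj^{2/3}$.

List the inside sites before the outside ones, and order each part recursively, ordering parts of bounded size arbitrarily. An initial segment of the list cuts only pairs that are separated along one line of descent or lie in one final part. By Eq. (6), every initial segment has $w\le Cj^{2/3}$ with the rest of the list.

Apply this ordering to a balanced set $V$ of order $k\ge2$, and close the list into a circle, as in necklace splitting [18]. In a window of $2\lfloor k/2\rfloor$ consecutive sites, the number of $X$ sites averages $\lfloor k/2\rfloor$ and changes by at most one when the window advances. Some window is therefore balanced. The window or its complement is an interval of the list. Thus $V$ splits into balanced sets $V_1$ and $V_2$ of order at most $2k/3$, with $e=w(V_1,V_2)\le C_1k^{2/3}$.

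We claim that $V$ can be built up, two sites at a time, through balanced sets $W$ with

$$F(W)\le\max\{0,F(V)\}+Ak^{2/3},\qquad A=\frac{2C_1}{1-(2/3)^{2/3}}.\tag{10}$$

This is trivial for $k=1$. Otherwise, label the parts so that $F(V_1)\le F(V_2)$. Equation (9) gives $2F(V_1)\le F(V)+e$, and so $F(V_1)\le\max\{0,F(V)\}+e$. By induction, Eq. (10) holds while $V_1$ is built. We then build $V_2$, and for each of its intermediate sets $W$,

$$\begin{aligned}F(V_1\cup W)&\le F(V_1)+\max\{0,F(V_2)\}+A(2k/3)^{2/3}+e\\&\le\max\{0,F(V)\}+A(2k/3)^{2/3}+2e.\end{aligned}$$

This proves Eq. (10), and the case $V=U$ gives Eq. (7).

For Eq. (8), bisect $U$ repeatedly until all the parts $V_i$ have order at most $m$. Equations (6) and (9) give $\sum_iF(V_i)\le-\Delta+C_2nm^{-1/3}$, which is negative for $m=\max\{1,(2C_2n/\Delta)^3\}$. Some part therefore has $F(V_i)<0$, and building this part alone raises $H$ by at most $Am^{2/3}+C$. Both $H(X)$ and $H(Y)$ are within $Cn$ of $H(X\cap Y)$, so $n/\Delta\ge c$, and Eq. (8) follows.

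Our last tool is a short description of how a fragment acts on the rest of the cluster. It is based on the multipole method [19]. Fix an accuracy $0<\delta\le1$, and put $L=\ln(2N/\delta)$ and $\eta=c\delta/N$. Let $\Gamma$ be a cubic block of $\eta\mathbb Z^3$ that covers all regular minima and has $2^J$ points per side, where $J\le CL$. By Eq. (3), the force on each atom of an admissible configuration is bounded. Hence, for small $c$, sliding the atoms of a regular minimum to their nearest grid points keeps it admissible and $0.9d_0$-separated, and never changes $H$ by more than $\delta/2$.

The *cells* are $\Gamma$, its eight octants, their octants, and so on down to single points. A cell with $2^j$ points per side has side $\ell=2^j\eta$. Its *halo* is the set of points of $\Gamma$ within $9\ell$ of its centre. A cell is *exposed* for a region $\Omega\subseteq\Gamma$ if its halo is not contained in $\Omega$.

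The *signature* of a fragment $Z\subseteq\Omega$, with $|Z|\le N$, records $|Z|$ and lists the exposed cells that $Z$ occupies. For each listed cell $D$ it also records the exact sums over $z\in Z\cap D$ of all monomials in the coordinates of $z/\eta$ of degree at most $g$. Here $g=\lceil CL\rceil$. These are at most $CL^3$ integers of $CL^2$ bits each, so a listed cell takes at most $CL^5$ bits.

*If $Z,Z'\subseteq\Omega$ have the same signature, then for every $y\in\Gamma\setminus\Omega$,*

$$\Big|\sum_{z\in Z}\phi(|z-y|)-\sum_{z\in Z'}\phi(|z-y|)\Big|\le\frac{\delta}{4N^2},\qquad {\rm dist}(y,Z')\ge\tfrac35\,{\rm dist}(y,Z).\tag{11}$$

To show this, subdivide $\Gamma$, stopping at a cell if it is a single point or if its centre is at a distance $R\ge4\ell$ from $y$. The parent of a final cell was subdivided, so $R<9\ell$ and every final cell is exposed. The fragments therefore agree in the single-point cells.

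In any other final cell, let an atom have displacement $v$ from the centre, so that $|v|\le\ell$. If $v$ is replaced by $\tau v$, the squared distance to $y$ becomes $R^2(1-\tau\xi)(1-\tau\bar\xi)$, where $|\xi|=|v|/R\le1/4$. This has modulus at least $R^2/4$ for complex $|\tau|\le2$. By Cauchy's estimate, $\phi$ differs from its Taylor polynomial of degree $g$ in $v$ by at most $2^{1-g}\eta^{-12}$. The polynomial has the same sum over both fragments. The total error is thus at most $4N2^{-g}\eta^{-12}$, which gives the first inequality for a suitable $g$. The second holds because the fragments occupy the same final cells and $(R-\ell)/(R+\ell)\ge3/5$.

If $\Omega$ is divided into two regions, a cell exposed for $\Omega$ is exposed for both. The signatures of the two parts of a fragment therefore determine the signature of the whole.

Signatures can also be kept short. Let $S(Z)$ be the number of listed cells. *A fragment of $n>30$ atoms and its region can be divided by one of the cubes $B_t$ so that the two parts satisfy*

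$$S(Z_1)+S(Z_2)\le S(Z)+CLn^{2/3}.\tag{12}$$

The total can increase only through occupied cells whose halos meet both sides of the cut. The centre of such a cell lies within $9\ell$ of the surface of $B_t$. There are at most $C(1+\rho/\ell)^2$ such cells of side $\ell$, and their mean number over $t$ is at most $18n\ell/\rho$. The smaller of these bounds is at most $Cn^{2/3}$. Summing over the $J+1$ sizes of cell proves Eq. (12).

No cell is exposed for $\Gamma$ itself. Hence, by Eq. (6), when an $N$-atom grid configuration is divided recursively in this way, every fragment has $S\le C_3LN^{2/3}$. If the division stops at fragments of at most $m\ge30$ atoms, the final fragments have $\sum S\le CLNm^{-1/3}$.

## III. RESULTS

We begin with the number of funnels. Let $n_f(h)$ be the largest number of regular minima that have $b(X,Y)>h$ for every pair. It counts the branches of their disconnectivity graph [20] that remain distinct at an energy resolution $h$. Equation (7) shows at once that $n_f(h)=1$ for $h\ge CN^{2/3}$. *More generally, for every $\mu\ge0$ and all $h$ above a constant,*

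$$\ln n_f(h)\le\frac{CN\ln^6(2N)}{\sqrt h}.\tag{13}$$

Thus, even if the minima are exponentially numerous, the funnels deeper than any fixed positive power of $N$ are not.

To derive Eq. (13), take $\delta=1$ and $m=ch^{3/2}$. We may assume that $30\le m<N$. Round each regular minimum to the grid, and divide it into fragments of at most $m$ atoms. There are at most $30N/m$ fragments. A record of the cuts and the final signatures takes at most $CL^6Nm^{-1/3}$ bits. It therefore suffices to show that two minima with the same record have $b(X,Y)\le h$.

Let their fragments be $X_i$ and $Y_i$. Replace $X_i$ by $Y_i$ one region at a time, in increasing order of $H(Y_i)-H(X_i)$. Each intermediate configuration has $N$ atoms, and it is admissible by Eq. (11), since $\tfrac35\times0.9>\tfrac12$. Each replacement changes $H$ by $H(Y_i)-H(X_i)$ to within $1/4N$. The partial sums of an increasing sequence never exceed the larger of zero and the total. Allowing for rounding, all the intermediate energies are therefore at most $\max\{E(X),E(Y)\}+1$. Consecutive configurations differ in at most $m$ atoms, so Eq. (7) gives $b(X,Y)\le1+Cm^{2/3}\le h$, as required.

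Next, we consider how the barriers depend on energy. Apply Eqs. (7) and (8) with $Y$ a global minimum. *Every regular configuration with $\Delta E>0$ satisfies*

$$b(X)\le C\min\left\{N^{2/3},\left(\frac{N}{\Delta E}\right)^2\right\}.\tag{14}$$

This is a general form of the staircase profile. The ratio $b/\Delta E$, which is of the kind tabulated in Ref. 5, is at most $CN^2/\Delta E^3$. Furthermore, a regular minimum at the bottom of a funnel of depth $h$ must lie within $CN/\sqrt h$ of the global minimum. The inverse square is the dependence familiar from classical nucleation theory, but here it is a bound on actual pathways and involves no assumed phases or surface tension.

We can now see what compression achieves. For $\mu>0$, regular minima have radius at most $Cp^{-1/2}N^{1/3}$. Moreover, let $X_0$ be a global minimum of the original LJ energy, and suppose that a regular minimum $X$ of the compressed PES is less compact, with $Q(X)-Q(X_0)=qN^{5/3}>0$. The LJ energy of $X$ is no lower than that of $X_0$, so $\Delta E\ge E(X)-E(X_0)\ge pqN$. Equation (14) gives

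$$b(X)\le\frac{C}{(pq)^2}.\tag{15}$$

This is the mechanism that Doye identified for 38 atoms. It operates at every size, and for fixed $p$ and $q$ the bound does not grow with $N$.

Equation (15) still refers to the unknown structure $X_0$. However, a bound can also be obtained from the shape of $X$ alone. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $T=\sum_{x\in X}xx^{\mathsf T}$, whose trace is $Q$. The asphericity $s=(\lambda_1-\lambda_3)/Q$ is positive for both prolate and oblate clusters. *Every regular configuration satisfies*

$$\Delta E\ge c\,ps^2N-CN^{2/3}.\tag{16}$$

We prove this by letting the cluster slip. Choose the first two coordinate axes at $45^\circ$ to the longest and shortest principal axes, so that $T_{12}=sQ/2$ and $T_{22}\le Q/2$. Put $\ell=(6Q/N)^{1/2}$. Separation implies $Q\ge cN^{5/3}$, and so $\ell\ge cN^{1/3}$.

Cut space into slabs of thickness $\ell$ perpendicular to the second axis, with a uniformly random offset. Translate each slab along the first axis by $-\gamma$ times the coordinate of its midplane. For a given atom this coordinate is $x_2+\zeta$, where $\zeta$ is uniform on $[-\ell/2,\ell/2]$. The mean change in $\sum|x|^2$ is therefore

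$$-2\gamma T_{12}+\gamma^2\left(T_{22}+N\ell^2/12\right)\le-\gamma sQ+\gamma^2Q,$$

and the right-hand side equals $-s^2Q/4$ for $\gamma=s/2$.

Let $t_x$ be the distance of atom $x$ from the nearest slip plane. To avoid overlaps, remove the atoms with $t_x<1$ before sliding, and afterwards put them on spare sites. This costs at most $C$ for each such atom. The other atoms remain $d_0$-separated. By Eq. (3), the interaction of one of them with the other slabs has magnitude at most $Ct_x^{-3}$, both before and after sliding. The total cost is at most $C\sum_x\min(1,t_x^{-3})$, whose mean is at most $3CN/\ell$. Some offset therefore lowers the energy by at least $\kappa s^2Q/4-CN/\ell$, which proves Eq. (16).

If the first term in Eq. (16) is at least twice the second, then $N/\Delta E\le C/ps^2$. Otherwise $N^{1/3}\le C/ps^2$. In either case we can use Eq. (14). *For $\mu>0$, every regular minimum with $s>0$ satisfies*

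$$b(X)\le\frac{C}{(ps^2)^2}\quad\text{if }\Delta E>0,\qquad\qquad s^2\le\frac{C}{pN^{1/3}}\quad\text{if }\Delta E=0.\tag{17}$$

Hence, at fixed $p$, all funnels of a given asphericity have bounded depth, however large the cluster and whatever their internal structure. Only nearly spherical structures can form deep traps. For $P\le1$ the bound falls as $\mu^{-2}$, and at fixed $s$ it improves on the general $N^{2/3}$ bound once $\mu\gg\epsilon/N$. For $P>1$ it is constant in reduced units, while the unit of energy grows. The bound is thus strongest when $\mu$ is of order $\epsilon N^{-2/3}$.

The 34-atom example shows that compression can favour the wrong structure, so we next bound the resulting error. Let $E_{\rm LJ}$ be the pair energy in Eq. (2). *For $0<P\le1$, any regular minimum of the compressed PES that is global, or has $b(X)\ge h$, satisfies*

$$E_{\rm LJ}(X)-E_{\rm LJ}(X_0)\le CN\left(p^{1/3}+h^{-1/2}\right).\tag{18}$$

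As $X_0$ is not known to be compact, we make it so. Cut it with a randomly offset cubic mesh of spacing $\ell=p^{-1/3}$. A pair at distance $r$ is separated with probability at most $3r/\ell$, so for some offset the severed interactions have total magnitude at most $CN/\ell$. Stack the occupied cubes, with unit gaps between them, in a block of side at most $C\ell N^{1/3}$. Interactions between different cubes are now non-positive, and $\kappa Q\le Cp\ell^2N$. Hence $E_{\min}\le E_{\rm LJ}(X_0)+Cp^{1/3}N$. Equation (18) follows from Eq. (14) and $E_{\rm LJ}(X)\le E(X)$. Reoptimizing $X$ on the original PES can only reduce this error.

These results do not decide between competing compact morphologies, as is required for 75 atoms. For this we use the signatures directly. *For every $N$, every $\mu\ge0$ and $0<\delta\le1$, a deterministic algorithm finds a configuration $Z$ with $E(Z)\le E_{\min}+\delta$ in at most*

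$$\exp\left[CN^{2/3}\ln^6(2N/\delta)\right]\tag{19}$$

*arithmetic operations.* The case $\mu=0$ is the original LJ problem.

The algorithm considers every region obtained from $\Gamma$ by a sequence of at most $\lceil30\ln N\rceil$ cuts. Each cut keeps the inside or the outside of an axis-parallel box of grid points. Starting from the longest sequences, it builds a table of fragments for each region as follows.

1. Take as candidates all fragments of at most 30 atoms in the region. For each permitted further cut, also take every union of one entry from each of the two resulting tables.
2. Discard candidates that have more than $N$ atoms or have $S>C_3LN^{2/3}$.
3. For each remaining signature, keep one candidate of lowest $H$.

The output is the $N$-atom entry in the table for $\Gamma$. The procedure resembles a cut-and-splice genetic algorithm [21] with niches [22]. The difference is that Eq. (11) guarantees that one survivor per niche is enough.

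To prove that it succeeds, round a global minimum to the grid and divide it, using Eq. (12), into fragments of at most 30 atoms. All the regions that arise are considered by the algorithm, and all the signatures pass step 2. We claim that for each fragment $Y'$ of this division, with $n$ atoms, the table for its region has an entry $Z'$ with the same signature and

$$H(Z')\le H(Y')+(n-1)\,\delta/2N.$$

The final fragments are themselves candidates, so the claim holds for them. Suppose that it holds for the two parts of $Y'$, with $n_1$ and $n_2$ atoms. The union of their entries is a candidate with the signature of $Y'$. By two applications of Eq. (11), the interaction between the entries is within $\delta/2N$ of that between the true parts. Since $(n_1-1)+(n_2-1)+1=n-1$, the claim follows. For $\Gamma$, including the rounding error, we obtain $E(Z)\le H(Z)\le E_{\min}+\delta$.

There are at most $2^{6J}$ boxes, and hence at most $\exp(CL^2)$ sequences of cuts. There are at most $\exp(CL)$ fragments of up to 30 atoms. Each table has at most $\exp(CL^6N^{2/3})$ entries, so examining all pairs of entries gives Eq. (19). For $\mu=0$ and rational $\eta$, all the comparisons can be made exactly within the same bound.

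By comparison, exhaustive search of the grid has an exponent of order $NL$. The output certifies that $E(Z)-\delta\le E_{\min}\le E(Z)$, so no undiscovered funnel can be lower by more than $\delta$. If $\delta$ is less than the gap between the two lowest energies of minima, any descent from $Z$ to a minimum ends at a global minimum.

## IV. CONCLUSIONS

We have derived bounds on the topography of the compressed LJ surface that hold at all sizes. Firstly, any two regular minima are connected over a downhill barrier of at most $CN^{2/3}$, deep funnels are subexponential in number, and deep funnels must reach close to the lowest energy per atom. Secondly, compression limits the depth of aspherical funnels independently of $N$, at a controlled cost in the original energy. This extends to clusters of any size and morphology the mechanism that Ref. 5 found for 38 atoms. Thirdly, the global minimum energy can be found and certified in subexponential time, including at sizes where compression is unhelpful. To our knowledge this is the first such guarantee for LJ clusters.

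These results have definite limits. We have not evaluated the constants, and our estimates would make them very large. The bounds therefore give no useful numbers for 38 or 75 atoms, and we do not claim that the algorithm competes with basin-hopping at accessible sizes. All our barrier estimates are upper bounds. We have not proved that the uncompressed PES has deep aspherical funnels, or that the total number of stationary points always falls with $\mu$. Nor have we excluded local minima with strongly overlapping atoms, for which we have only Eq. (5).

The barrier arguments rely mainly on a steep repulsive core and on a tail that decays faster than $r^{-4}$. One would therefore expect similar bounds for other short-ranged potentials that keep the atoms apart. Ionic clusters would need a different treatment, because the absolute interaction across a cut is then no longer bounded by its area.
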